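# Percolation Thresholds of the Fortuin-Kasteleyn Cluster for the Edwards-Anderson Ising Model on Locally Tree-Like Networks

Claude

*Autonomous unpublished manuscript*

### Rigorous Results for Arbitrary Signs of the Interactions

**Abstract.** We determine the percolation threshold of the Fortuin-Kasteleyn cluster for the Edwards-Anderson Ising model on random graphs with arbitrary degree distributions, over the whole phase diagram. A giant cluster exists if and only if $[\tanh\beta|J|]_R\,\langle k(k-1)\rangle>\langle k\rangle$, and it is unique. This criterion holds for every assignment of signs to the interactions and at every positive temperature, including the spin-glass phase. The corresponding threshold is also proved for all locally tree-like expanders. For random interactions with a nonnegative bias, we obtain the exact density of the giant cluster in the paramagnetic phase. The thresholds that Yamaguchi obtained on the Nishimori line from a conjectured criterion are special cases.

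## §1. Introduction

Spin models on complex networks show how the structure of a network affects collective behavior [1]. We consider the Edwards-Anderson Ising model [2] on sparse networks. Its interactions have both signs, and its low-temperature phase is difficult to analyze. Many exact results are confined to the Nishimori line, where a gauge transformation is available [3].

The Fortuin-Kasteleyn (FK) clusters [4, 5] are formed by placing random bonds on satisfied links. In a ferromagnet they percolate at the ordering temperature. In a spin glass they percolate at a higher temperature, close to a dynamical transition [6].

Yamaguchi [7] calculated the first two moments of the FK degree on the Nishimori line. He inserted them into a conjectured extension of the Molloy-Reed criterion [8] and obtained thresholds for random graphs with arbitrary degree distributions. On that line the gauge transformation makes the disorder-averaged bonds independent; see Refs. [9–11] for related work. This tool is lost in the rest of the phase diagram.

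Away from the line, Newman [12] showed that the FK bonds are dominated by those of the corresponding ferromagnet, which excludes percolation at high temperature. Percolation is known at low temperature on $\mathbb Z^d$ [13] and in the Sherrington-Kirkpatrick model [14]. On Euclidean lattices, simulations find a threshold that depends on the concentration of antiferromagnetic interactions, and in three dimensions they find the exponents of ordinary percolation [11, 15]. Cluster schemes for competing interactions on Bethe lattices are analyzed in Ref. [16]. Gandolfi, Newman and Stein [17] characterize spin order by signed FK connections, assuming that there is at most one infinite cluster. For tree-like networks, rigorous results cover independent percolation [18] and the random-cluster model without frustration [19].

The paramagnetic solution on a tree suggests the value of the threshold. The difficulty is to prove percolation at *all* lower temperatures. Frustration can forbid a bond outright, the FKG inequality fails, and the paramagnetic solution itself fails in the ordered phases.

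In this article we prove that frustration does not move the threshold on a locally tree-like, robustly connected network. The signs may even be chosen by an adversary who knows the network. The main step is to show that deleting the large FK clusters must destroy *independent* percolation on the same network. Above the threshold, this requires the deletion of a positive fraction of the nodes.

The networks and the model are defined in §2. Three properties of the FK cluster are proved in §3, and the criterion is proved in §4. Random graphs, and the density of their giant cluster, are treated in §5. The $\pm J$ models are discussed in §6 and the Gaussian model in §7. A summary is given in §8.

## §2. Complex network models and the Edwards-Anderson Ising model

A network $G_N$ has $N$ nodes and $M$ links. Loops and multiple links are allowed. The degree of node $i$ is $k(i)$, and the volume of a set $A$ of nodes is $\mathrm{vol}(A)=\sum_{i\in A}k(i)$. The ball $B_r(i)$ is the subgraph induced by the nodes within distance $r$ of $i$. We use two conditions as $N\to\infty$.

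**(A) Local tree structure.** There is a random, locally finite, rooted tree $(\mathcal T,o)$ such that, for each $r$, the law of $B_r(i)$ for uniform $i$ converges to that of $B_r(o)$. Moreover $2M/N\to\mathbb E\,k(o)<\infty$.

**(B) Robust connectivity.** For each $\varepsilon>0$ there are $\delta>0$ and $K_0$ with the following property for large $N$. Take two disjoint sets of at least $\varepsilon N$ nodes each, all lying in components of $G_N$ with at least $K_0$ nodes. Then the two sets cannot be separated by deleting fewer than $\delta N$ links.

Every sequence of expanders satisfies (B), and correlations between degrees are allowed. Condition (A) makes the degrees uniformly integrable, which gives two facts:

**(U)** For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and the law of $k(o)$, such that $|A|\le\delta N$ implies $\mathrm{vol}(A)\le\varepsilon N$ for large $N$. For each $K$, only $o(N)$ links lie on cycles of length at most $K$.

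For random networks it suffices that (A) and (B) hold in probability, since we can pass to subsequences along which they hold almost surely.

Let $\rho_c$ be the supremum of the $x\in[0,1]$ for which independent bond percolation of density $x$ on $\mathcal T$ almost surely has no infinite cluster.

The Hamiltonian is

$$\mathcal H=-\sum_{e=ij}J_eS_iS_j,\qquad S_i=\pm1,\tag{2.1}$$

and the inverse temperature is $\beta=1/k_BT\in(0,\infty)$. The magnitudes $|J_e|$ are independent of the network and are independent and identically distributed (i.i.d.). They are positive until §5, where zero is allowed. **The signs are arbitrary.** They may depend on the network, the magnitudes and $\beta$. We set

$$t_e=\tanh\beta|J_e|,\qquad \rho=[\,t_e\,]_R<1,\tag{2.2}$$

where $[\ ]_R$ is the average over the interactions.

The symbols $\mathbb P$ and $\mathbb E$ refer to all the randomness. "With high probability" (whp) means with probability tending to one. Since the sign rule can be the worst one, statements proved for every sign rule hold uniformly in the signs.

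## §3. The Fortuin-Kasteleyn cluster

Draw the spins from the Gibbs distribution. A link $e=ij$ is satisfied if $J_eS_iS_j>0$. Each satisfied link is independently declared open with probability $f_e=1-e^{-2\beta|J_e|}\ge t_e$, and all other links are closed. The set of open links is $\omega$, and its components are the FK clusters. Given $\omega$, the spins are uniform among the configurations that satisfy all open links.

We write $C(i)$ for the cluster of $i$, and $C_1,C_2$ for the two largest clusters. The set of nodes in clusters with at least $K$ nodes is $V_K$.

Let $c(\omega)=|\omega|-N+(\text{number of clusters})$ be the number of independent cycles. Let $\chi(\omega)=1$ if every open cycle contains an even number of negative interactions, and $\chi(\omega)=0$ otherwise. Let $P_t$ be independent percolation with probabilities $t_e$. Since $f_e/(1-f_e)=2t_e/(1-t_e)$, summing over the spins gives the law $\phi$ of $\omega$ for fixed interactions:

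$$W\phi(\omega)=P_t(\omega)\,2^{c(\omega)}\chi(\omega)=2^{-N}\sum_S\prod_{e=ij\in\omega}\bigl(t_e+\tanh(\beta J_e)S_iS_j\bigr)\prod_{e\notin\omega}(1-t_e).\tag{3.1}$$

The normalization is

$$W=2^{-N}\sum_S\prod_{e=ij}\bigl(1+\tanh(\beta J_e)S_iS_j\bigr).\tag{3.2}$$

Given the other links, $e$ is open with probability $t_e$ if they do not connect its ends. Otherwise the probability is $f_e$ or $0$.

**Lemma 1** (Newman [12]). *The law $\phi$ is stochastically dominated by the FK law $\phi^+$ of the ferromagnet with interactions $|J_e|$.*

*Proof.* For $\phi^+$ the two conditional probabilities are $t_e$ and $f_e$. If $\omega\subset\omega'$, the conditional probability under $\phi$ at $\omega$ is therefore at most that under $\phi^+$ at $\omega'$. Couple the two heat-bath dynamics from the empty configuration. The inclusion is preserved at all times. This is Holley's argument [20]. ∎

The next lemma shows that distinct large clusters rarely meet. It adapts the argument of Aizenman, Kesten and Newman [21], in the two-ghost form that Hutchcroft [22] developed for random environments. Here the environment is the spin configuration.

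For a link or self-avoiding path $\gamma$, let $A_\gamma$ be the event that its ends lie in distinct clusters, each with at least $K\ge2$ nodes.

**Lemma 2.** *On any finite network, with any signs,*

$$\sum_e t_e\,\phi(A_e)\le 62M/\sqrt K.\tag{3.3}$$

*If $\gamma$ has at most $\ell$ links, all with $t_e\ge t_0>0$, then*

$$\phi(A_\gamma)\le(2/t_0)^\ell\sum_{e\in\gamma}\phi(A_e).\tag{3.4}$$

*Proof.* Condition on the spins. The indicators $\omega_e$ are then independent, with means $\pi_e=f_e\mathbf 1\{e\text{ satisfied}\}$. For a set $A$ of nodes put

$$H(A)=\sum_{e\text{ touching }A}(\pi_e-\omega_e).$$

Mark each node $i$ independently with probability $1-e^{-k(i)/K}$. Call a cluster marked if it contains a mark, and let $\mathcal M$ be the union of the marked clusters. Then

$$\sum_{C\text{ marked}}H(C)-H(\mathcal M)=\sum_e\pi_e\mathbf 1\{e\text{ joins two distinct marked clusters}\}.$$

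Whether $e$ touches $\mathcal M$ does not depend on $\omega_e$, so $H(\mathcal M)$ has mean zero. A cluster $C$ is marked with probability $1-e^{-\mathrm{vol}(C)/K}$. This is at most $\min(1,\mathrm{vol}(C)/K)$, and it is at least $1-e^{-1}$ when $|C|\ge K$. Hence

$$(1-e^{-1})^2\sum_e\pi_e\,\mathbb P(A_e\mid S)\le\sum_ik(i)\,\mathbb E\left[\frac{|H(C(i))|}{\max(K,\mathrm{vol}(C(i)))}\,\Big|\,S\right].\tag{3.5}$$

Reveal the links touching $C(i)$ one at a time. Then $H(C(i))=X_\tau$, where $\tau\le\mathrm{vol}(C(i))$ and $X$ is a martingale whose increments have variance at most $1/4$. Doob's inequality gives $\mathbb E\max_{n\le m}|X_n|\le\sqrt m$. Split according to $\tau\le K$ or $2^jK<\tau\le2^{j+1}K$. Each expectation on the right of Eq. (3.5) is then at most

$$K^{-1/2}\Bigl(1+\sum_{j\ge0}2^{(1-j)/2}\Bigr)<6K^{-1/2}.$$

Since $\sum_ik(i)=2M$, we get $\sum_e\pi_e\mathbb P(A_e\mid S)\le31M/\sqrt K$.

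Now average over the spins. Given $\omega$, flipping a cluster preserves their law. A link between distinct clusters is thus satisfied with probability $1/2$, and $\mathbb E[\pi_e\mathbf 1_{A_e}]=f_e\phi(A_e)/2$. This proves Eq. (3.3).

For Eq. (3.4), take $\omega\in A_\gamma$ and walk along $\gamma$. Whenever a link leads from the current cluster to a different cluster with fewer than $K$ nodes, open it. The walk must reach a link $e$ leading to a different cluster with at least $K$ nodes, since the last node lies in such a cluster. At that moment the configuration belongs to $A_e$. Each opening leaves $c$ and $\chi$ unchanged, and so multiplies the weight by at least $t_0$. Each resulting configuration has at most $2^\ell$ preimages. ∎

The third lemma concerns what remains when the large clusters are removed. We use a ghost field, as in Ref. [23]. Mark each node independently with probability $1-e^{-h}$. Let $\mathcal L$ be the union of the marked FK clusters, and let $U$ be its complement.

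Given the interactions, draw $\eta$ from $P_t$, independently of $\omega$ and the marks. Let $Y$ be the set of nodes of $U$ whose component in $\eta$, restricted to $U$, has at least $K$ nodes.

**Lemma 3.** *Under (A), for all $h>0$ and $K$, and for every sign rule,*

$$\limsup_{N\to\infty}\mathbb E|Y|/N\le e^{-hK}.\tag{3.6}$$

*Proof.* Fix the interactions. The event $U=U_0$ requires three things: $U_0$ has no marks, all links leaving $U_0$ are closed, and each node outside $U_0$ is connected to a mark. None of these involves the links inside $U_0$, and the weight (3.1) factorizes. Given $U$, the links inside $U$ therefore have the FK law of the network induced on $U$. Also, for every node $j$ and every $L$,

$$\mathbb P\bigl(j\in U,\ |C(j)|\ge L\bigr)\le e^{-hL}.\tag{3.7}$$

Suppose that $B_{K+L}(i)$ is a tree. Let $\Lambda$ be the set of links with both ends in $B_K(i)\cap U$. Let $\mathcal G$ be the event that no two nodes of $B_K(i)\cap U$ are joined by an $\omega$-open path avoiding $\Lambda$. Such a path would have to leave $B_{K+L}(i)$, so Eq. (3.7) gives

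$$\mathbb P(\mathcal G^c)\le|B_K(i)|\,e^{-hL}.$$

Condition on $U$ and on $\omega$ outside $\Lambda$. On $\mathcal G$, no choice of open links in $\Lambda$ creates a cycle, so $c$ and $\chi$ do not depend on this choice. By Eq. (3.1), $\omega$ and $\eta$ then have the same conditional law on $\Lambda$. Whether the component of $i$ within $U$ has at least $K$ nodes is decided by $\Lambda$. Therefore

$$\mathbb P(i\in Y)\le\mathbb P(i\in U,\ |C(i)|\ge K)+\mathbb P(\mathcal G^c)\le e^{-hK}+\min\{1,|B_K(i)|e^{-hL}\}.$$

Average over $i$, let $N\to\infty$ using (A), and then let $L\to\infty$. ∎

## §4. A criterion for percolation of clusters

In independent percolation of density $\rho$ on $\mathcal T$, let $D$ be the number of open links at $o$ that begin an infinite self-avoiding open path. Define

$$\kappa=\tfrac12\,\mathbb E(D-2)^+.\tag{4.1}$$

**Theorem 1.** *Assume (A) and (B). The following statements hold for every sign rule.*

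1. *If $\rho<\rho_c$, then $|C_1|/N\to0$ in probability.*
2. *At every temperature, $|C_2|/N\to0$ in probability.*
3. *If $\rho>\rho_c$, then $\kappa>0$, and $\mathrm{vol}(C_1)\ge(\kappa-\varepsilon)N$ whp for every $\varepsilon>0$. In particular $|C_1|\ge\theta N$ whp, where $\theta>0$ depends only on $\rho$ and the law of $\mathcal T$.*

**Proof of part 1.** This part combines Lemma 1 with the standard tree recursion [24], and does not use (B). We show that

$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb E|V_K|/N=0.\tag{4.2}$$

Suppose that $B_r(i)$ is a tree. By Lemma 1 and comparison with wired boundary conditions [20], the probability that $i$ is connected to distance $r$ is at most $m_i$. Here $m_i$ is the magnetization at $i$ of the ferromagnet on the ball, with plus spins at distance $r$. The magnetizations of the subtrees satisfy

$$m_x=\tanh\sum_{y\text{ child of }x}\operatorname{artanh}(t_{xy}m_y)\le\sum_{y\text{ child of }x}t_{xy}m_y,\qquad m_x\le1.\tag{4.3}$$

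Let $\Pi$ be a set of nodes meeting every path from $i$ to distance $r$, and let $|x|$ be the distance from $i$. Iterating Eq. (4.3) gives $[m_i]_R\le\sum_{x\in\Pi}\rho^{|x|}$.

Lyons' theorem [25] states that the percolation threshold of a tree is the reciprocal of its branching number. For $\rho<\rho_c$, this means that the infimum of $\sum_{x\in\Pi}\rho^{|x|}$ over finite sets $\Pi$ separating $o$ from infinity in $\mathcal T$ is almost surely zero. Thus $\mathbb E\,m_o\to0$ as $r\to\infty$. The upper limit in Eq. (4.2) is at most $\mathbb E\,m_o+\mathbb P(|B_r(o)|\ge K)$. Let $K\to\infty$ and then $r\to\infty$. Since $|C_1|\le K+|V_K|$, part 1 follows. ∎

**Proof of part 2.** We prove that, for every $\varepsilon>0$,

$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb P\bigl(|V_K\setminus C_1|>3\varepsilon N\bigr)=0.\tag{4.4}$$

This suffices, since $|C_2|\le K+|V_K\setminus C_1|$.

On the event in Eq. (4.4), the clusters in $V_K$ can be divided into two groups with at least $\varepsilon N$ nodes each. If $|C_1|\ge\varepsilon N$, take $C_1$ as one group. Otherwise add clusters to one group until its size first reaches $\varepsilon N$. For $K\ge K_0$, condition (B) and Menger's theorem give at least $\delta N$ link-disjoint paths between the groups.

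Call a link bad if $t_e<t_0$ or if one of its ends has degree greater than $\Delta$. For small $t_0$ and large $\Delta$, there are whp at most $\delta N/2$ bad links. Fix $\ell\ge\sup_N4M/(\delta N)$. At most $\delta N/4$ of the paths are longer than $\ell$. Hence $A_\gamma$ occurs for at least $\delta N/4$ paths $\gamma$ of length at most $\ell$ without bad links.

The number of such paths through a given link is bounded in terms of $\ell$ and $\Delta$. By Lemma 2, the expected number of them for which $A_\gamma$ occurs is $O(N/\sqrt K)$, with a constant independent of $K$. Markov's inequality gives Eq. (4.4). ∎

**Proof of part 3.** We first count the cycles of $\eta$. Averaged over the magnitudes, $\eta$ is independent percolation of density $\rho$. Write $k_\eta(i)$ and $C_\eta(i)$ for its degrees and components. Then

$$c(\eta)=\sum_i\bigl(\tfrac12k_\eta(i)-1+|C_\eta(i)|^{-1}\bigr).$$

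One link changes $c(\eta)$ by at most one, so the variance of $c(\eta)$ is $O(N)$. By (A), $c(\eta)/N$ converges in probability to the mean of the summand at the root of $\mathcal T$.

We evaluate this mean by the mass-transport principle, which holds for local limits of finite networks [26]. Finite components are trees and contribute zero. In an infinite component, assign each link that has a finite side to its end on that side. Divide every other link equally between its ends. A node with $D=1$ receives one link, and a node with $D\ge2$ receives $D/2$ links. Thus

$$c(\eta)/N\to\mathbb P(D=1)+\tfrac12\mathbb E[D;D\ge2]-\mathbb P(D\ge1)=\kappa.\tag{4.5}$$

Suppose that $\kappa=0$. By the same principle, almost surely no node of $\mathcal T$ has three infinite open branches. Every infinite component then has at most two ends, and any further independent thinning leaves only finite components. This contradicts $\rho>\rho_c$, so $\kappa>0$.

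Next apply Lemma 3 with $h=n^{-2}$ and $K=n^3$, where $n$ is a large integer. Put $R=(\mathcal L\setminus C_1)\cup Y$. Then

$$|R|\le|V_n\setminus C_1|+|\mathcal L\setminus V_n|+|Y|.$$

The first term is controlled by Eq. (4.4). The second has mean at most $hnN=N/n$. The third has mean at most $(e^{-n}+o(1))N$. By (U), for every $\varepsilon>0$,

$$\lim_{n\to\infty}\limsup_{N\to\infty}\mathbb P\bigl(\mathrm{vol}(R)>\varepsilon N\bigr)=0.\tag{4.6}$$

Delete from $\eta$ every link touching $C_1\cup R$. All remaining components have fewer than $K$ nodes, so by (U) they contain only $o(N)$ independent cycles.

Let $D_i$ be the number of link ends at $i$ that belong to cycles of $\eta$. Deleting the links at $i$ lowers $c$ by at most $(D_i-1)^+$. Indeed, each deletion lowers $c$ by at most one, and a link on no cycle does not lower it. Every cycle through $i$ uses two link ends there. We conclude that

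$$c(\eta)\le\sum_{i\in C_1}(D_i-1)^++\mathrm{vol}(R)+o(N).\tag{4.7}$$

Since $D_i\le k(i)$, Eqs. (4.5)–(4.7) give $\mathrm{vol}(C_1)\ge(\kappa-\varepsilon)N$ whp. The bound on $|C_1|$ follows from (U). ∎

On regular networks, Eq. (4.7) gives an explicit bound that is linear at the threshold.

**Corollary.** *Let $G_N$ be $d$-regular with $d\ge3$ and satisfy (A) and (B). Let $|J_e|$ be constant, with $(d-1)\rho>1$. For every sign rule and every $\varepsilon>0$, whp*

$$\frac{|C_1|}N\ge\frac{\mathbb E(D-2)^+}{2\,\mathbb E(D-1)^+}-\varepsilon.\tag{4.8}$$

*Here $D$ is binomial with parameters $d$ and $x$, where $x>0$ solves $x=\rho[1-(1-x)^{d-1}]$. The ratio is asymptotic to $[(d-1)\rho-1]/3$ at the threshold.*

*Proof.* Let $D_i^{(r)}$ count the links at $i$ that begin a self-avoiding $\eta$-open path to distance $r$. If $B_r(i)$ is a tree, then $D_i\le D_i^{(r)}$. The magnitudes are constant, so $\eta$ is independent of $C_1$. Given $C_1$, the sum $\sum_{i\in C_1}(D_i^{(r)}-1)^+$ has mean $|C_1|\,\mathbb E(D_o^{(r)}-1)^++o(N)$ and variance $O(N)$. Insert this into Eq. (4.7) and let $r\to\infty$.

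For small $x$ the ratio is asymptotic to $(d-2)x/6$, and $x\sim2[(d-1)\rho-1]/(d-2)$. ∎

## §5. Random graphs with arbitrary degree distributions

Attach $k(i)$ stubs to node $i$ and pair all stubs uniformly at random. Assume that the empirical degree distribution converges to $p(k)$, and that its mean converges to $\langle k\rangle=\sum_kkp(k)\in(0,\infty)$. Put

$$\nu=\frac{\langle k(k-1)\rangle}{\langle k\rangle}\in[0,\infty].\tag{5.1}$$

In terms of the aspect $a=2\langle k\rangle/\langle k^2\rangle$ of Ref. [7], we have $1/\nu=a/(2-a)$.

Condition (A) holds in probability [27]. The limit $\mathcal T$ is a branching process whose root has degree law $p(k)$ and whose other nodes have mean offspring $\nu$. Thus $\rho_c=\min(1,1/\nu)$. From now on the magnitudes may vanish, with probability less than one.

**Theorem 2.** *On these random graphs, the following statements hold for every sign rule. If*

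$$\rho\,\nu>1,\tag{5.2}$$

*then whp $|C_1|\ge\theta N$, with $\theta>0$ independent of the signs, and $|C_2|/N\to0$ in probability. If $\rho\nu\le1$, then $|C_1|/N\to0$ in probability.*

*Proof.* Delete the links with $J_e=0$. Given its degrees, the remaining network is again a uniform pairing, and its degree law converges to the thinned law [27]. The deletion multiplies $\nu$ by $\mathbb P(J\ne0)$ and divides $\rho$ by the same factor. We may therefore assume that $J_e\ne0$.

The case $\rho\nu<1$ is part 1 of Theorem 1. Suppose that $\rho\nu=1$. On a branch of $\mathcal T$, the magnetization with a plus boundary at depth $r$ decreases to a limit $m$ as $r\to\infty$. This limit satisfies Eq. (4.3), so $\mathbb Em\le\rho\nu\,\mathbb Em$. The first inequality in Eq. (4.3) is strict when two of its terms are positive. Since $\nu=1/\rho>1$, this happens with positive probability unless $m=0$ almost surely. Hence $m=0$, and Eq. (4.2) follows as before.

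Suppose that $\rho\nu>1$. Then degrees at least three have positive probability, and it remains to verify (B). Let $g$ be the probability that $\mathcal T$ is infinite. We use Theorem 2 of Bollobás and Riordan [27], which implies the following. For each $\varepsilon>0$ there is $\delta_1>0$ such that, for large $N$, a pairing with degree frequencies $p'(k)$ satisfying

$$\sum_kk\,|p'(k)-p(k)|<\delta_1$$

has a component with more than $(g-\varepsilon/4)N$ nodes, except with probability $e^{-\delta_1N}$.

Fix a set of at most $2\delta N$ stubs and condition on their being paired among themselves. The other stubs are paired uniformly. By (U), the displayed condition holds for them if $\delta$ is small. For small $\delta$, the number of such sets is also at most $e^{\delta_1N/2}$. Thus whp every deletion of at most $\delta N$ links leaves a component with more than $(g-\varepsilon/4)N$ nodes.

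For large $K_0$, condition (A) shows that whp at most $(g+\varepsilon/4)N$ nodes lie in components of $G_N$ with at least $K_0$ nodes. We may take $\varepsilon<g$. The surviving component then misses at most $\varepsilon N/2$ of these nodes, so it meets both sets in (B). Theorem 1 applies. ∎

We next find the density of the giant cluster for random signs. Put

$$\mu_1=[\tanh\beta J]_R,\qquad\mu_2=[\tanh^2\beta J]_R.\tag{5.3}$$

The conditions $\mu_1\nu<1$ and $\mu_2\nu<1$ are the usual stability conditions of the paramagnet against ferromagnetic and spin-glass order. The density of the giant component of independent percolation is

$$\zeta=1-\sum_kp(k)(1-x)^k,\qquad x=\rho\Bigl[1-\sum_k\frac{kp(k)}{\langle k\rangle}(1-x)^{k-1}\Bigr],\tag{5.4}$$

where $x$ is the largest solution in $[0,1]$.

**Theorem 3.** *Let the $J_e$, including their signs, be i.i.d. and independent of the network. Assume that $[|J|]_R<\infty$ and that $\mathbb P(J>y)\ge\mathbb P(J<-y)$ for all $y\ge0$. If $\mu_1\nu<1$ and $\mu_2\nu<1$, then $|C_1|/N\to\zeta$ in probability.*

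*Proof.* Deleting the zero interactions preserves $\mu_1\nu$, $\mu_2\nu$ and $\zeta$, so we assume that $J\ne0$. By Theorem 2 we may also assume that $\rho\nu>1$, in which case (B) holds. The bias assumption gives $[\tanh^l\beta J]_R\ge0$ for all odd $l$. For independent percolation $P_z$ of constant density $z$, define

$$Z(z,q)=\sum_\omega P_z(\omega)\,q^{c(\omega)}.$$

*Step 1. If $0\le z<\rho_c$, there is $q>2$ such that $\ln Z(z,q)=o(N)$.*

The case $z=0$ is trivial. Otherwise let $\psi=P_z\,q^c/Z(z,q)$. Under $\psi$, the conditional odds that a link is open are $qz/(1-z)$ if it closes a cycle, and $z/(1-z)$ if it does not. Define $z'$ by

$$\frac{z'}{1-z'}=\frac q2\,\frac z{1-z},$$

and take $q>2$ so close to $2$ that $z'<\rho_c$. The coupling in Lemma 1 shows that $\psi$ is dominated by the ferromagnetic FK law with $t_e=z'$.

The function $c$ is increasing, and $c\le\mathrm{vol}(V_K)+o(N)$. Equation (4.2) and (U) therefore give $\psi(c)=o(N)$. Jensen's inequality gives $1/Z(z,q)=\psi(q^{-c})\ge q^{-\psi(c)}$, which proves the claim. It follows also that $0\le\ln Z(z,2)=o(N)$. These estimates hold in mean over the network as well, because $c\le M$.

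*Step 2. We have $N^{-1}\ln W\to0$ in probability.*

By Eq. (3.2), adding a link $ij$ multiplies $W$ by $1+\tanh(\beta J)\langle S_iS_j\rangle_T$, where $\langle\ \rangle_T$ is the thermal average before the addition. The logarithm of this factor has absolute value at most $2\beta|J|$.

First give the interactions independent symmetric signs, and call the resulting partition function $W_0$. We use the second moment, as for the Viana-Bray model in Ref. [28]. If $|J|$ is bounded, then for a fixed network

$$[W_0]_R=1,\qquad[W_0^2]_R=Z(\mu_2,2)=e^{o(N)}.$$

The Paley-Zygmund inequality shows that $W_0\ge1/2$ with probability at least $e^{-o(N)}$. By the bounded-differences inequality, a deviation of $\ln W_0$ from its mean by $\varepsilon N$ has exponentially small probability. Therefore $\mathbb E\ln W_0\ge-o(N)$. For unbounded $J$, set the interactions with $|J|>L$ to zero. This does not increase $\mu_2$, and it changes $\mathbb E\ln W_0$ by at most $2\beta M\,[\,|J|\mathbf 1_{|J|>L}]_R$. Letting $L\to\infty$ gives the same bound.

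We restore the bias by an interpolation with unpaired stubs, following the method of Ref. [29]. Order the links at random and discard the last $n=\lceil\sqrt N\rceil$. This changes the mean of $\ln W$ or $\ln W_0$ by $O(\sqrt N)$. On the remaining links, replace the symmetric law by the original law, one link at a time.

Given the other retained links and their interactions, the current link joins a uniform pair among $2n+2$ unused stubs. Its replacement changes the mean logarithm by

$$\sum_{l\text{ odd}}\frac{[\tanh^l\beta J]_R}{l}\;\mathbb E\,\langle S_iS_j\rangle_T^{\,l}.\tag{5.5}$$

The series converges absolutely because $[|J|]_R<\infty$. The matrix with entries $\langle S_iS_j\rangle_T^{\,l}$, indexed by the unused stubs, is positive semidefinite and has unit diagonal. The average of its off-diagonal entries is thus at least $-1/(2n+1)$. Hence Eq. (5.5) is at least $-\beta[J]_R/(2n+1)$. Summing over the links gives

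$$\mathbb E\ln W\ge\mathbb E\ln W_0-O(\sqrt N)\ge-o(N).$$

On the other hand, $[W]_R=Z(\mu_1,2)$, so $\mathbb E(\ln W)^+\le\mathbb E\ln(1+Z(\mu_1,2))=o(N)$. Together these bounds give $\mathbb E|\ln W|=o(N)$.

*Step 3. Comparison with independent percolation.*

Let $\zeta_K$ be the probability that the component of $o$ has at least $K$ nodes in percolation of density $\rho$ on $\mathcal T$. Let $\mathcal B$ be the event $\bigl||V_K|/N-\zeta_K\bigr|>\varepsilon$. One link changes $|V_K|$ by at most $2K$. By (A) and bounded differences, $P_\rho(\mathcal B)\le e^{-bN}$ for some $b>0$ and large $N$.

Average Eq. (3.1) over the interactions. A closed link has weight $1-\rho$, and an open link has weight

$$\rho+\mu_1S_iS_j=(\rho-\mu_1)+\mu_1(1+S_iS_j).$$

Let $\eta'\subset\eta$ be the standard coupling of independent percolations of densities $\mu_1\le\rho$. Expanding the product and summing over the spins gives, for a fixed network,

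$$[\,W\phi(\mathcal B)\,]_R=\mathbb E\bigl[2^{c(\eta')}\mathbf 1\{\eta\in\mathcal B\}\bigr]\le Z(\mu_1,2^\alpha)^{1/\alpha}\,P_\rho(\mathcal B)^{1-1/\alpha}.\tag{5.6}$$

The last step is Hölder's inequality. By Step 1, the right side is exponentially small for some $\alpha>1$. Markov's inequality and Step 2 now give $\phi(\mathcal B)\to0$ in probability.

Thus $|V_K|/N\to\zeta_K$ in probability. Since $\zeta_K\downarrow\zeta$, Eq. (4.4) completes the proof. ∎

Suppose that the interactions are as in Theorem 3, that $\mathbb P(J<0)>0$, and that $\rho\nu=1$ at some $\beta_c\in(0,\infty)$. Then $\mu_1<\rho$ and $\mu_2<\rho$ at $\beta_c$, so Theorem 3 applies on an interval around $\beta_c$. If $\langle k^3\rangle<\infty$, expanding Eq. (5.4) gives

$$\lim_{N\to\infty}\frac{|C_1|}N\sim\frac{2\langle k\rangle\langle k(k-1)\rangle}{\langle k(k-1)(k-2)\rangle}\,(\rho\nu-1)\qquad(\beta\downarrow\beta_c).\tag{5.7}$$

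An arbitrarily small concentration of negative interactions therefore gives the exponent $1$ of ordinary percolation. This is a rigorous counterpart, on networks, of the numerical finding of Ref. [15]. It also shows that the linear order in Eq. (4.8) cannot be improved.

## §6. The $\pm J$ model and the diluted $\pm J$ model

In the $\pm J$ model, an interaction equals $J$ with probability $p$ and $-J$ otherwise. Here $\rho=\tanh\beta J$. For $0<a<1$, Theorem 2 gives a giant FK cluster exactly when $T<T_P$, where

$$k_BT_P=\frac{2J}{\ln\frac1{1-a}}\qquad\text{for every }p\in[0,1].\tag{6.1}$$

Reference [7] obtained this temperature at the single value $p=1/(2-a)$ on the Nishimori line. Equation (6.1) shows that the percolation boundary is horizontal across the whole $(p,T)$ plane, including the pure antiferromagnet. There is no reentrance at low temperature.

In the diluted model, the values $J$, $-J$ and $0$ have probabilities $p$, $q$ and $r$. Then $\rho=(1-r)\tanh\beta J$. If $a>0$ and $1-r>a/(2-a)$, the threshold is

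$$k_BT_P=\frac{2J}{\ln\dfrac{(2-a)(1-r)+a}{(2-a)(1-r)-a}},\tag{6.2}$$

whatever the ratio of $p$ to $q$. If $1-r\le a/(2-a)$, there is no giant cluster at any positive temperature. If $\langle k^2\rangle=\infty$ and $r<1$, there is one at every finite temperature.

For $p\ge q$, the density of the giant cluster is given by Eq. (5.4) whenever

$$(p-q)\,\nu\tanh\beta J<1,\qquad(1-r)\,\nu\tanh^2\beta J<1.\tag{6.3}$$

## §7. The Gaussian model

Let the interactions have mean $J_0$ and variance $J^2$, and let $0<a<1$. The function $\rho$ increases continuously from $0$ to $1$ with $\beta$. There is thus exactly one percolation transition for every $J_0$, located at the solution of

$$\int_{-\infty}^\infty\frac{dy}{\sqrt{2\pi J^2}}\,e^{-(y-J_0)^2/2J^2}\tanh(\beta|y|)=\frac a{2-a}.\tag{7.1}$$

For $J_0\ge0$, Theorem 3 gives the density of the giant cluster on an interval of temperatures below the transition.

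On the Nishimori line $\beta=J_0/J^2$, the density $P$ of the interactions satisfies $P(-y)=e^{-2\beta y}P(y)$. Hence

$$\rho=\int_0^\infty[P(y)-P(-y)]\,dy=\operatorname{erf}(\beta J/\sqrt2).$$

Equation (7.1) then reduces to the threshold equation of Ref. [7], whose solution is

$$k_BT_P=\frac J{\sqrt2\,\operatorname{erf}^{-1}\!\bigl(a/(2-a)\bigr)}.\tag{7.2}$$

## §8. Summary

We proved that the FK cluster of the Edwards-Anderson Ising model on a random graph with an arbitrary degree distribution percolates if and only if

$$[\tanh\beta|J|]_R\,\langle k(k-1)\rangle>\langle k\rangle.$$

The giant cluster is unique, and both statements hold for every assignment of signs. On any network satisfying (A) and (B), the threshold is $[\tanh\beta|J|]_R=\rho_c$. The proof uses neither a gauge transformation nor a solution of the spin-glass phase.

For i.i.d. interactions with a nonnegative bias, the density of the giant cluster in the paramagnetic phase equals that of independent percolation. For other signs and in the ordered phases we obtained lower bounds. The exact density there, and the cluster sizes inside the critical window, are not determined in this article.
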